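\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}

\title{A Short Proof of the Gap above $\frac13$ for Width Two Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah (2021) proved that a poset $P$ of width $2$ has balance constant
\[\delta(P)\ge\frac{-3+5\sqrt{17}}{52}=0.33876\ldots\]
unless it is a direct sum of singletons and three element posets with one relation. His proof treats nine configurations by linear programming and log-concavity. We give a short proof that needs neither the division into configurations nor log-concavity. It applies a median argument of Linial (1984) to four elements of $P$, and it gives the larger constant $\frac{53}{154}=0.34415\ldots$.
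\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\begin{definition}
For a finite poset $P$, let $e(P)$ be its number of linear extensions, and let $\PP(x\prec y)$ be the proportion of them in which $x$ comes strictly before $y$. The \emph{balance constant} of $P$ is
\[\delta(P)=\max_{x,y\in P}\min\{\PP(x\prec y),\PP(y\prec x)\}.\]
\end{definition}

This constant measures how much one comparison can reveal when a partially sorted set is to be sorted completely. The following conjecture is due to Kislitsyn \cite{kislitsyn}, Fredman \cite{fredman}, and Linial \cite{linial}.

\begin{conjecture}\label{conj:third}
Every finite poset $P$ other than a chain has $\delta(P)\ge\frac13$.
\end{conjecture}

Write $\mathbf 1$ for the one element poset and $\mathcal E$ for the disjoint union of a two element chain and a point, so that $\delta(\mathcal E)=\frac13$. The \emph{direct sum} $P\oplus Q$ places all of $P$ below all of $Q$. Its linear extensions are the concatenations of those of $P$ and $Q$, so
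\begin{equation}\label{eq:sum}
\delta(P\oplus Q)=\max\{\delta(P),\delta(Q)\}.
\end{equation}

Linial \cite{linial} proved Conjecture~\ref{conj:third} for width $2$, and Aigner \cite{aigner} showed that in this class equality requires a direct sum of copies of $\mathbf 1$ and $\mathcal E$. Brightwell \cite{brightwell} asked whether the values of $\delta$ have a gap above $\frac13$. Sah \cite[Theorem 1.4]{sah} found such a gap for width $2$: all the remaining posets of that width satisfy
\[\delta(P)\ge\lambda=\frac{-3+5\sqrt{17}}{52}=0.33876\ldots.\]
For arbitrary width, Aguilera \cite{aguilera} has recently given a computer-assisted proof of the bound $\frac13+10^{-8}$, and Aires, Bai, Chan, and Heilman have announced the bound $0.3337$ (see the account in \cite{dolores}). Both are smaller than $\lambda$, which \cite{dolores} lists as the current lower bound for width $2$.

We give a short proof of Sah's theorem. Since $\lambda<0.34$, it follows from the next statement.

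\begin{theorem}\label{thm:main}
Let $P$ be a finite poset of width $2$ that is not a direct sum of copies of $\mathbf 1$ and $\mathcal E$. Then
\[\delta(P)\ge\frac{53}{154}=0.34415\ldots.\]
\end{theorem}

Cover $P$ by two chains $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$. If $\delta(P)$ is small, then the position of any element in a random linear extension takes its median value with probability at least $1-2\delta(P)$. Linial used this observation for a minimal element. We use it for $b_1$, $b_2$, $a_3$, and $a_4$. A single lemma shows that all four medians are small, and the resulting linear inequalities are inconsistent. This replaces the nine cases of \cite{sah}, together with its $\frac25$-Lemma, Structure Lemma, and log-concavity lemma. The only result we quote is Dilworth's theorem \cite{dilworth}, in the form that a finite poset of width at most $2$ is a union of two chains.

Several ingredients come from \cite{sah}. The counts $t_{i,j}$ and $r_{i,j}$ below are Sah's, up to normalization, as is the description of each row of counts by partial sums of the previous one. Our inequalities \eqref{eq:lower} and \eqref{eq:upper} are implicit in his Case 9, which he finishes by log-concavity. Steps 2 and 3 of our proof show that certain openings of a linear extension cannot be both possible and rare; a principle of this kind also appears in \cite{aguilera}.

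Section~\ref{sec:path} sets up the counts and the median argument. Section~\ref{sec:bound} proves Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} comments on the constant.

\section{Counting Linear Extensions}\label{sec:path}

\subsection{The Counts}
Throughout this section, $P$ is the disjoint union of chains $a_1<\cdots<a_m$ and $b_1<\cdots<b_n$, possibly with relations between them, and both $a_1$ and $b_1$ are minimal in $P$. We put $\delta=\delta(P)$.

\begin{definition}
For $0\le i\le m$ and $0\le j\le n$, let $D_{i,j}=\{a_1,\ldots,a_i,b_1,\ldots,b_j\}$. Call $(i,j)$ \emph{admissible} if $D_{i,j}$ is a down-set of $P$, and in that case put
\[t_{i,j}=e(D_{i,j}),\qquad r_{i,j}=\frac{e(P\setminus D_{i,j})}{e(P)},\]
where $e(\varnothing)=1$. For all other pairs of integers put $t_{i,j}=r_{i,j}=0$. For $v\in P$, let $N(v)$ be the number of elements of the other chain that precede $v$ in a uniformly random linear extension.
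\end{definition}

Thus $r_{i,j}>0$ exactly when $(i,j)$ is admissible. The pairs $(0,0)$, $(1,0)$, and $(0,1)$ are admissible. Since a union of down-sets is a down-set, so is the coordinatewise maximum of two admissible pairs.

\begin{proposition}\label{prop:counts}
The counts have the following properties.
\begin{enumerate}
\item[(a)] If $(i,j)$ is admissible, then
\[t_{i,j}=t_{i-1,j}+t_{i,j-1}\ \text{ for }(i,j)\ne(0,0),\qquad
r_{i,j}=r_{i+1,j}+r_{i,j+1}\ \text{ for }(i,j)\ne(m,n).\]
\item[(b)] The admissible pairs with one coordinate fixed form an interval. If $r_{i,j}>0$, then
\[r_{i,j}\ge r_{i+1,j}\ge r_{i+2,j}\ge\cdots\qquad\text{and}\qquad r_{i,j}\ge r_{i,j+1}\ge r_{i,j+2}\ge\cdots.\]
\item[(c)] Whenever the element in question exists,
\[\PP(N(a_{i+1})=j)=t_{i,j}\,r_{i+1,j},\qquad \PP(N(b_{j+1})=i)=t_{i,j}\,r_{i,j+1}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), sort the linear extensions of $D_{i,j}$ by their last element, and those of $P\setminus D_{i,j}$ by their first.

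For (b), note that $D_{i,j}$ fails to be a down-set exactly when $b_{j+1}<a_i$ or $a_{i+1}<b_j$. For fixed $j$, the first relation persists as $i$ increases and the second persists as $i$ decreases. So the admissible pairs form an interval. The values of $r$ are nonincreasing along this interval by (a), and are zero beyond it. The same holds for fixed $i$.

For (c), a linear extension has $N(a_{i+1})=j$ exactly when $(i,j)$ and $(i+1,j)$ are admissible and it consists of a linear extension of $D_{i,j}$, then $a_{i+1}$, then a linear extension of $P\setminus D_{i+1,j}$. The second formula is symmetric.
\end{proof}

\subsection{Two Inequalities}
Say that a nonnegative sequence $(f_\ell)_{\ell\ge0}$ is \emph{dominated} by a positive sequence $(w_\ell)_{\ell\ge0}$ if $f_0=w_0$ and $f_\ell/w_\ell$ is nonincreasing. In particular, $f_\ell\le w_\ell$ for all $\ell$.

\begin{lemma}\label{lem:growth}
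The sequence $(t_{\ell,0})$ is dominated by $(1,1,1,\ldots)$, and $(t_{\ell,1})$ is dominated by $(1,2,3,\ldots)$. If $r_{0,2}=0$, then $(t_{2,\ell})$ is dominated by $(1,3,5,\ldots)$ provided $(2,0)$ is admissible, and $(t_{3,\ell})$ is dominated by $(1,4,9,\ldots)$ provided $(3,0)$ is admissible.
\end{lemma}

\begin{proof}
Domination is preserved when we take partial sums of both sequences, because
$(f_0+\cdots+f_\ell)/(w_0+\cdots+w_\ell)$
is a weighted mean of the first $\ell+1$ terms of a nonincreasing sequence. It is also preserved when we \emph{truncate} $f$, that is, replace all terms after some index by zero.

By Proposition~\ref{prop:counts}(a) and (b), the sequence $(t_{\ell,0})$ is a truncation of $(1,1,1,\ldots)$, and $(t_{\ell,1})$ is a truncation of the partial sums of $(t_{\ell,0})$. This proves the first two claims. Likewise, if $i\ge1$ and $(i,0)$ is admissible, then $(t_{i,\ell})$ is a truncation of the partial sums of $(t_{i-1,\ell})$. When $r_{0,2}=0$ we have $(t_{0,\ell})=(1,1,0,0,\ldots)$, so $(t_{1,\ell})$ is dominated by $(1,2,2,2,\ldots)$. Taking partial sums twice more proves the other two claims.
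\end{proof}

Define the \emph{median} $k(v)$ to be the least integer $k$ with $\PP(N(v)\le k)>\delta$. The next lemma is Linial's observation \cite{linial}.

\begin{lemma}\label{lem:median}
For every $v\in P$, with $k=k(v)$,
\[\PP(N(v)<k)\le\delta,\qquad \PP(N(v)>k)\le\delta,\qquad \PP(N(v)=k)\ge1-2\delta.\]
\end{lemma}

\begin{proof}
The first inequality holds by the choice of $k$. If $\PP(N(v)>k)>0$, then the other chain has a $(k+1)$st element $u$. We have $\PP(v\prec u)=\PP(N(v)\le k)>\delta$, so the definition of $\delta$ gives $\PP(N(v)>k)=\PP(u\prec v)\le\delta$. The third inequality follows from the first two.
\end{proof}

\section{Bounding \texorpdfstring{$\delta(P)$}{delta(P)}}\label{sec:bound}

We keep the notation of Section~\ref{sec:path}, and begin by bounding four medians.

\begin{lemma}[Four Medians Lemma]\label{lem:four}
Suppose that $\delta<\frac6{17}$. Then:
\begin{enumerate}
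\item[(i)] $k(b_1)\le1$;
\item[(ii)] $k(b_2)\le2$ if $r_{1,2}>0$;
\item[(iii)] $k(a_3)\le2$ if $r_{0,2}=0$ and $r_{3,0}>0$;
\item[(iv)] $k(a_4)\le3$ if $r_{0,2}=0$ and $r_{4,0}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the element in question, and take $w_\ell$ and $\ell_0$ from the following table. In its last column, $\sigma(k)=(w_{\ell_0}+\cdots+w_{k-1})/w_k$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
v & \PP(N(v)=\ell) & w_\ell & \ell_0 & \sigma(k)\\ \hline
b_1 & t_{\ell,0}\,r_{\ell,1} & 1 & 0 & k\\
b_2 & t_{\ell,1}\,r_{\ell,2} & \ell+1 & 1 & \frac k2-\frac1{k+1}\\
a_3 & t_{2,\ell}\,r_{3,\ell} & 2\ell+1 & 0 & \frac{k^2}{2k+1}\\
a_4 & t_{3,\ell}\,r_{4,\ell} & (\ell+1)^2 & 0 & \frac{k(2k+1)}{6(k+1)}
\end{array}
\]
In each product, the first factor is dominated by $w_\ell$ by Lemma~\ref{lem:growth}, and the second is nonincreasing for $\ell\ge\ell_0$ by Proposition~\ref{prop:counts}(b). Hence $\PP(N(v)=\ell)/w_\ell$ is nonincreasing for $\ell\ge\ell_0$. If $k=k(v)>\ell_0$, then Lemma~\ref{lem:median} gives
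\[\delta\ge\PP(N(v)<k)\ge\sigma(k)\,\PP(N(v)=k)\ge\sigma(k)(1-2\delta),\]
and so $\sigma(k)<\frac65$. But the four functions $\sigma$ are increasing, and they take the values $2,\frac54,\frac97,\frac65$ at $k=2,3,3,4$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sum} we may pass to a direct summand, and so assume that $P$ is not a direct sum of two nonempty posets and is neither $\mathbf 1$ nor $\mathcal E$. Then $P$ has no least element. When we partition it into two chains, the bottom elements of both are therefore minimal, and Section~\ref{sec:path} applies. Suppose for a contradiction that
\[\delta<\tfrac{53}{154},\qquad\text{and note that}\qquad \tfrac{53}{154}<\tfrac8{23}<\tfrac6{17}<\tfrac4{11}.\]
We use Proposition~\ref{prop:counts}, and the bounds $t\le w$ from Lemma~\ref{lem:growth}, without further mention.

\medskip
\noindent\emph{Step 1: the numbers $r_{0,1}$, $r_{1,1}$, $r_{2,0}$ lie in $[1-2\delta,\delta]$.}
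These are the probabilities that $N(b_1)=0$, $N(b_1)=1$, and $N(b_1)>1$, so their sum is $1$. After exchanging the chains if necessary, we have $r_{0,1}=\PP(b_1\prec a_1)\le\delta$. Then $k(b_1)>0$, so $k(b_1)=1$ by Lemma~\ref{lem:four}(i), and $r_{2,0}\le\delta$ by Lemma~\ref{lem:median}. Finally $r_{1,1}\le r_{0,1}\le\delta$, and the claim follows.

In particular, any two of these numbers differ by at most $3\delta-1$. Also $(2,0)$ and $(2,1)$ are admissible, $D_{2,1}\cong\mathcal E$, and $t_{2,1}=3$.

\medskip
\noindent\emph{Step 2: $r_{0,2}=0$.}
Otherwise $r_{1,2}>0$ as well, so $k=k(b_2)\le2$ by Lemma~\ref{lem:four}(ii). Lemma~\ref{lem:median} then gives
\[1-2\delta\le t_{k,1}\,r_{k,2}\le3r_{0,2}=3(r_{0,1}-r_{1,1})\le3(3\delta-1),\]
contrary to $\delta<\frac4{11}$.

\medskip
\noindent\emph{Step 3: $r_{1,2}>0$.}
Suppose that $r_{1,2}=0$, so that $r_{2,1}=r_{1,1}$. If $r_{3,0}>0$, then $k=k(a_3)\le2$ by Lemma~\ref{lem:four}(iii), and
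\[1-2\delta\le t_{2,k}\,r_{3,k}\le5r_{3,0}=5(r_{2,0}-r_{1,1})\le5(3\delta-1),\]
contrary to $\delta<\frac6{17}$. Thus $r_{1,2}=r_{3,0}=0$. This means that $a_2<b_2$ if $b_2$ exists, and that $b_1<a_3$ if $a_3$ exists. So every element outside $D_{2,1}$ lies above all of $D_{2,1}$. As $P$ is not a direct sum, $P=D_{2,1}\cong\mathcal E$, which we have excluded.

\medskip
\noindent\emph{Step 4: $r_{4,0}>0$ and $5r_{4,1}\le9\delta-3$.}
By Step 3 we have $r_{1,2}\ge r_{2,2}$, so
\[r_{1,1}=r_{2,1}+r_{1,2}\ge r_{2,1}+r_{2,2}=2r_{2,1}-r_{3,1}=2r_{2,0}-2r_{3,0}-r_{3,1}.\]
With Step 1 this gives
\begin{equation}\label{eq:lower}
2r_{3,0}+r_{3,1}\ge2-5\delta.
\end{equation}
The right side is positive, so $a_3$ exists. Lemma~\ref{lem:four}(ii) gives $k(b_2)\le2$, and hence
\begin{equation}\label{eq:upper}
r_{3,0}+3r_{3,1}=\PP(N(a_3)\le1)=\PP(a_3\prec b_2)=\PP(N(b_2)>2)\le\delta.
\end{equation}
Eliminating each variable in turn from \eqref{eq:lower} and \eqref{eq:upper}, we get
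\[5r_{3,0}\ge6-16\delta>0,\qquad 5r_{3,1}\le7\delta-2.\]
By \eqref{eq:upper} we have $k(a_3)>1$, so $k(a_3)=2$ by Lemma~\ref{lem:four}(iii). Thus $1-2\delta\le t_{2,2}\,r_{3,2}\le5r_{3,2}$. Since $(3,0)$ and $(3,1)$ are admissible, we conclude that
\[5r_{4,0}=5(r_{3,0}-r_{3,1})\ge8-23\delta>0,\qquad 5r_{4,1}=5(r_{3,1}-r_{3,2})\le9\delta-3.\]

\medskip
\noindent\emph{Step 5: the contradiction.}
Let $k=k(a_4)$. We have $k\le3$ by Lemma~\ref{lem:four}(iv), and $k\ge1$ because $\PP(N(a_4)=0)=r_{4,0}\le r_{2,0}\le\delta$. Therefore
\[1-2\delta\le t_{3,k}\,r_{4,k}\le16\,r_{4,1}\le\tfrac{16}{5}(9\delta-3),\]
which rearranges to $\delta\ge\frac{53}{154}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The Constant}
We have no reason to think that $\frac{53}{154}$ is optimal. Sah \cite{sah} reports computer evidence for a lower bound near $0.348842$, without claiming it as a theorem. In the other direction, Chen \cite{chen} and Sah \cite{sah} constructed families of width $2$ posets with small balance constant, and the recent family of Dolores-Cuenca and Mendoza-Cortes \cite{dolores} has limit $0.34884345\ldots$. So the best constant in Theorem~\ref{thm:main} lies between $0.34415$ and $0.34885$.

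\subsection{A Question}
Our proof uses the positions of only four elements, and the same median argument is available further up the two chains.

\begin{question}
Do the bounds obtained from the medians of more and more elements converge to the best constant in Theorem~\ref{thm:main}?
\end{question}

\end{document}
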